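\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The Degree of the Binary Factor Analysis Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Factor analysis, Hadamard products, complete quadrics, tangent cone}

\begin{abstract}
Cueto, Tobis and Yu showed that the factor analysis model with four observed and two hidden binary variables is a hypersurface of multidegree $(110,55,55,55,55)$. Their proof is a computer calculation with 6\,865\,824 polyhedral cones. We give a proof that can be checked by hand. The degree is twice the sum of the smallest and the largest degree of the equation in one $2\times2$ slice of the variables. The difference of these two numbers is $21$, by a count of quadric surfaces. The smaller one is $17$, by the computation of a tangent cone. As $17$ and $21$ are coprime, generic identifiability of the model follows from the same two counts.
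\end{abstract}

\maketitle

\section{Introduction}

Graphical models with hidden variables are easy to parameterize and hard to describe by equations. Restricted Boltzmann machines are a standard example in algebraic statistics \cite{CMS}. Their dimensions are known \cite{MM}, but finer invariants are difficult to find even in small cases.

We consider the machine $\mathcal F_{4,2}$, which has four observed and two hidden binary nodes. Its distributions are the entrywise products of two mixtures, each of two product distributions on $\{0,1\}^4$. Let $\cM\subset\pr^{15}$ be their Zariski closure. Drton, Sturmfels and Sullivant asked the following.

\begin{problem}[{\cite[Problem 7.7]{DSS}}]
What is the equation of $\cM$, and what is its degree?
\end{problem}

Cueto, Tobis and Yu proved that $\cM$ is a hypersurface of multidegree $(110,55,55,55,55)$ \cite[Theorem 4.2]{CTY}. They computed the 7\,680 maximal cones of a tropical secant variety, formed 6\,865\,824 Minkowski sums, and intersected these with rays to obtain an extreme monomial of the equation. We know of no earlier proof that avoids a computer; see \cite{AMO} for a recent account of the area.

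Our main result is a proof by hand of this theorem (Theorem~\ref{thm:main}). We use no result of \cite{CTY}. That paper also enumerates the vertices and facets of the Newton polytope by machine \cite[Theorem 4.1]{CTY}, and we do not reprove that enumeration.

From \cite{CTY} we keep the description of $\cM$ as a Hadamard square, and the idea of reading the degree from extreme monomials. We need them to be extreme only in the four variables of one slice, and this leads to classical geometry. The Hadamard product of two general lines in $\pr^3$ is a quadric \cite{BCK}, and Antolini, Ballico and Oneto showed that it is tangent to the coordinate planes \cite{ABO}. The curve of such quadrics through four points was studied by Schubert \cite[\S22]{Sch}. Besides basic intersection theory, our outside tools are the variety of complete quadrics and Kleiman's transversality theorem.

Section~\ref{sec:model} writes the model in terms of $2\times2$ slices and reduces the problem to two integers $m_-$ and $m_+$. In Section~\ref{sec:quadrics} we show that $\cM$ is a hypersurface and find $m_+-m_-$, up to the degree of the parameterization. In Section~\ref{sec:degree} we find $m_-$ up to the same factor, and we deduce the theorem.

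\section{Geometry of the model}\label{sec:model}

We work with affine cones. Let $X\subset\CC^{16}$ be the closure of the set of $2\times2\times2\times2$ tensors of rank at most two, and let $\star$ denote the entrywise product. Then $\cM$ is the closure of $\{A\star B: A,B\in X\}$.

We cut a tensor $p$ into four $2\times2$ matrices
\[
P_0=p_{\bullet\bullet00},\qquad P_1=p_{\bullet\bullet11},\qquad P_2=p_{\bullet\bullet01},\qquad P_3=p_{\bullet\bullet10}.
\]
The entries $00,11,01,10$ of a slice are numbered $1,2,3,4$, and $p_{ij}$ is the $i$th entry of $P_j$. Thus $p$ becomes a $4\times4$ matrix with columns $P_j$, and $\det P_j=p_{1j}p_{2j}-p_{3j}p_{4j}$. We write $\bar\imath$ for the partner of a row $i$ in the pairs $\{1,2\}$, $\{3,4\}$.

The next lemma is the familiar simultaneous diagonalization of slices, as in \cite{Str}.

\begin{lemma}\label{lem:X}
A tensor $A$ with $\det A_1\ne0$ lies in $X$ if and only if $A_1,A_2,A_3$ are linearly dependent and $A_0=A_2A_1^{-1}A_3$. In particular $\dim X=10$. If $A_1=A_2+A_3$, the equation reads
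\begin{equation}\label{eq:slice}
\det(A_1)\,A_0=\det(A_3)\,A_2+\det(A_2)\,A_3 .
\end{equation}
\end{lemma}

\begin{proof}
A general tensor of rank two has slices $A_j=gD_jh$, where $g,h\in GL_2$ and the $D_j$ are diagonal matrices subject only to $D_0D_1=D_2D_3$. Conversely, a general dependent triple $A_1,A_2,A_3$ has the form $gD_jh$. Dependent triples form an irreducible variety of dimension $10$, so the first two claims follow by taking closures. For the last one, expand $A_2\operatorname{adj}(A_2+A_3)A_3$.
\end{proof}

Let $T$ be the five-dimensional torus of rank one tensors with nonzero entries. It preserves $X$. It scales the rows of a tensor by numbers with $\kappa_1\kappa_2=\kappa_3\kappa_4$, and the columns by numbers with $\tau_0\tau_1=\tau_2\tau_3$. Let $\cN$ be the variety of pairs $(A,B)\in X\times X$ with nonzero entries, modulo $(A,B)\sim(\tau\star A,\tau^{-1}\star B)$ for $\tau\in T$. It is irreducible of dimension $15$ and dominates $\cM$.

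Proposition~\ref{prop:width} will show that $\cM$ is a hypersurface. Granting this, let $f$ be its irreducible equation and let $\delta$ be the degree of $\cN\to\cM$. The number $\delta$ is even, because we can exchange $A$ and $B$. Let $m_-$ and $m_+$ be the smallest and largest degree of a monomial of $f$ in the four variables of $P_0$.

As in \cite{CTY}, the \emph{multidegree} refers to the grading in which the variable indexed by $v\in\{0,1\}^4$ has degree $(1,v)\in\mathbb Z^5$.

\begin{lemma}\label{lem:reduce}
The polynomial $f$ is homogeneous of multidegree $(2m,m,m,m,m)$, where $m=m_-+m_+$.
\end{lemma}

\begin{proof}
It is homogeneous because $\cM$ is $T$-invariant. Exchanging the values $0$ and $1$ of one index preserves $\cM$, so the multidegree has the form $(2m,m,m,m,m)$. Hence each monomial has degree $m$ in $P_0$ and $P_2$ together. Flipping the last index exchanges $P_0$ and $P_2$, so $m_+=m-m_-$.
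\end{proof}

\section{Counting quadrics}\label{sec:quadrics}

\begin{proposition}\label{prop:width}
The variety $\cM$ is a hypersurface, and $\delta\,(m_+-m_-)=42$.
\end{proposition}

Fix a general tensor $p$. We count the points of $\cN$ that lie over the punctured line
\begin{equation}\label{eq:line}
\{(\lambda P_0,P_1,P_2,P_3):\lambda\in\CC^*\}.
\end{equation}
Let $\Gamma$ be the curve of smooth quadrics in $\pr^3$ that pass through $P_0,\dots,P_3$ and are tangent to the four coordinate planes.

Choose an equation $Q$ of such a quadric and an identification $\CC^4=\CC^2\otimes\CC^2$ under which $Q$ is the determinant. The incidence conditions say that $P_j=b_j\otimes d_j$, and that the $i$th coordinate function is a product $a_i\otimes c_i$ of linear forms. Thus
\[
p_{ij}=a_i(b_j)\,c_i(d_j).
\]
Since the matrix $p$ is invertible, every factorization of $p$ as an entrywise product of two matrices of rank two arises in this way. So $\Gamma$ parameterizes these factorizations, up to scaling rows and columns and exchanging the factors.

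We identify $\CC^2$ with its dual by the determinant, and write $[\,\cdot,\cdot,\cdot\,]$ for the determinant of three binary quadratic forms. Put
\[
K=[a_1a_2,\,b_0b_1,\,b_2b_3],\qquad K'=[a_3a_4,\,b_0b_1,\,b_2b_3],
\]
and define $L,L'$ in the same way from the $c_i$ and $d_j$. The products $KL$ and $K'L'$ are invariant under $SL_2\times SL_2$ and under the exchange of factors. Scaling the identification by $\gamma$ multiplies them, and also $Q$, by $\gamma^2$. So they are sections on $\Gamma$ of the hyperplane bundle $\cO(1)$ of the space of quadrics. They have no common factor as polynomials in $a,b,c,d$, so for general $p$ they have no common zero on the curve $\Gamma$.

\begin{lemma}\label{lem:rho}
The number of points of $\cN$ over \eqref{eq:line} is twice the degree of the function $\rho=KL/K'L'$ on $\Gamma$.
\end{lemma}

\begin{proof}
Such lines form a family of dimension $15=\dim\cN$, so only general points of $\cN$ lie over a general one. Consider a factorization given by a point of $\Gamma$. Modulo $T$, we may assume that $b_1=b_2+b_3$ and that a row scaling of $(a_i(b_j))$ multiplies rows $1$ and $3$ by numbers $s$ and $t$. Only $s:t$ matters. The $j$th slice then has determinant $\epsilon(b_j)$, where $\epsilon=sa_1a_2-ta_3a_4$.

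By \eqref{eq:slice}, we can rescale $b_0$ to obtain a point of $X$ exactly when $b_0$ is proportional to $\epsilon(b_3)b_2+\epsilon(b_2)b_3$, and the rescaling is unique. Use the coordinate on $\pr^1$ in which $b_2,b_3,b_1$ are $0,\infty,1$. The condition says that $b_0$ is the product of the roots of $\epsilon$. Equivalently, $[\epsilon,b_0b_1,b_2b_3]=0$, that is, $sK=tK'$. For the second factor the condition is $tL=sL'$.

Both conditions can be met exactly when $\rho=1$, and we then get two points of $\cN$, one for each order of the factors. Finally, scaling a row of $p$ replaces $\Gamma$ by an isomorphic curve and multiplies $\rho$ by an arbitrary constant. So $1$ is a general value of $\rho$, and its fiber consists of $\deg\rho$ general points of $\Gamma$.
\end{proof}

To find $\deg\rho$ we close up $\Gamma$ in the variety of complete quadric surfaces \cite{DP}. This is a smooth projective $PGL_4$-variety with finitely many orbits. The smooth quadrics form the open orbit, and both the quadric and its dual extend to morphisms to $\pr^9$. There are three boundary divisors. On one, the quadric is a double plane. On another, the dual quadric is a double point. The rest of the boundary is a single orbit, whose elements are pairs of planes with a pair of points on their common line. Near this orbit the quadric is $z_1z_2-\tau z_3z_4$, where $\tau$ is a local equation of the boundary and the linear coordinates $z_k$ vary holomorphically.

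Kleiman's theorem \cite{Kle} says that general translates of subvarieties of a complex homogeneous space meet in the expected dimension, and transversally along their smooth loci. Applied to each orbit, it shows that our eight conditions define a smooth curve $\overline\Gamma$ that is transversal to the boundary.

\begin{lemma}\label{lem:42}
The curve $\overline\Gamma$ has $42$ boundary points, and $\cO(1)$ has degree $21$ on it.
\end{lemma}

\begin{proof}
The four points are not coplanar and the four planes are not concurrent. So a boundary point is a pair of planes with a pair of points on their common line $\ell$. The two planes split the $P_j$ as $2+2$ or $3+1$, and the two points split the coordinate planes likewise. The line $\ell$ and these splittings determine the boundary point.

A splitting $2+2$, of either kind, forces $\ell$ to meet two general lines. A splitting $3+1$ of the points forces $\ell$ into a general plane. A splitting $3+1$ of the planes forces $\ell$ through a general point. So there are two lines $\ell$ if both splittings are $2+2$, one if exactly one is, and none otherwise. The total is $9\cdot2+12+12=42$.

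The discriminant of $Q$ is a section of $\cO(4)$. It vanishes only at these points, and to order two. Hence $\deg\cO(1)=84/4=21$, which is Schubert's number \cite[\S22]{Sch}.
\end{proof}

\begin{lemma}\label{lem:21}
The function $\rho$ has degree $21$.
\end{lemma}

\begin{proof}
We compute the orders of $KL$ and $K'L'$ at a boundary point. There $\tau$ is a local parameter and $Q=\det\left(\begin{smallmatrix}z_1&z_3\\ \tau z_4&z_2\end{smallmatrix}\right)$. A point of the quadric tends to the plane $z_2=0$ or to $z_1=0$, and accordingly it factors as
\[
(1,\tau z_4/z_1)\otimes(z_1,z_3)\qquad\text{or}\qquad(z_3,z_2)\otimes(\tau z_4/z_2,1).
\]
A tangent plane $\sum u_kz_k$ satisfies $\tau u_1u_2=u_3u_4$. As $u_3$ or $u_4$ tends to zero, it factors as
\[
\tau^{-1}(\tau u_1/u_4,1)\otimes(u_4,\tau u_2)\qquad\text{or}\qquad(1,u_2/u_3)\otimes(u_1,u_3).
\]
Let $J$ and $I$ index the points and planes of the first kind. Then the $b_j$ with $j\in J$ and the $a_i$ with $i\in I$ collide in $\pr^1$ to first order in $\tau$. So do the $d_j$ with $j\notin J$ and the $c_i$ with $i\in I$. The velocities of the colliding points and the limits of the others are free coordinates for the four points and four planes, so they are general.

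A monic quadratic with $n$ such roots tending to $0$ has general coefficients of orders $n$, $\max(n-1,0)$ and $0$. For three quadratics with $n_1\le n_2\le n_3$, the determinant therefore has order
\[
\omega(n_1,n_2,n_3)=n_1+\max(n_2-1,0).
\]
Extend $\omega$ symmetrically, and put $n=|I\cap\{1,2\}|$, $k=|J\cap\{0,1\}|$, $k'=|J\cap\{2,3\}|$. Then
\[
\ord(KL)=\omega(n,k,k')+\omega(n,2-k,2-k')-n,
\]
where the last term comes from the factors $\tau^{-1}$. The values are as follows.
\[
\begin{array}{l|rrr}
\text{splitting of the points}&n=0&n=1&n=2\\ \hline
3+1&0&0&0\\
01|23&0&-1&0\\
02|13\text{ or }03|12&0&1&0
\end{array}
\]
For $K'L'$, replace $n$ by $|I\cap\{3,4\}|$.

The smaller of the two orders is $-1$ when the points split as $01|23$ and the planes do not split as $12|34$. This happens at $4\cdot1+2\cdot2=8$ boundary points. It is $1$ when both splittings are $2+2$, different from $01|23$ and $12|34$. This happens at $2\cdot2\cdot2=8$ points. Otherwise it is $0$. Hence $\deg\rho=21+8-8$.
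\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Exactly $42$ points of $\cN$ lie over the general line \eqref{eq:line}. So $\dim\cM\ge15$, and equality holds because $\dim\cN=15$. On this line $f$ has $m_+-m_-$ zeros. They are general points of $\cM$, with $\delta$ preimages each.
\end{proof}

\section{Multidegree of the defining equation}\label{sec:degree}

\subsection{Multiplicity and multidegree}
We state the results first. The following subsections prove Proposition~\ref{prop:mult}.

\begin{theorem}\label{thm:main}
The variety $\cM\subset\pr^{15}$ is a hypersurface of multidegree $(110,55,55,55,55)$. Moreover $m_-=17$, $m_+=38$ and $\delta=2$.
\end{theorem}

\begin{proposition}\label{prop:mult}
We have $\delta\,m_-=34$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:width} and~\ref{prop:mult}, the even number $\delta$ divides $42$ and $34$. So $\delta=2$, $m_-=17$ and $m_+=17+21=38$. Apply Lemma~\ref{lem:reduce}.
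\end{proof}

\subsection{Parameterizing the last slice}
From now on $P_1,P_2,P_3$ are fixed and general. In particular, all minors of the $4\times3$ matrix $(p_{ij})$ are nonzero, and the numbers $r_j=p_{1j}p_{2j}/(p_{3j}p_{4j})$ are distinct and different from $1$. The hypersurface $Y=\{P_0:f(P_0,P_1,P_2,P_3)=0\}\subset\CC^4$ has multiplicity $m_-$ at the origin.

Let $\Lambda\subset\pr^2$ be the line $u_1=u_2+u_3$. Let $\cS$ be the surface of all $w\in\pr^2$ and $a_i,c_i\in\Lambda$ $(1\le i\le4)$ that have representatives with
\[
a_{ij}c_{ij}=w_jp_{ij}\qquad(1\le i\le4,\ 1\le j\le3).
\]
Suppose that $(A,B)\in\cN$ satisfies $A_j\star B_j=P_j$ for $j=1,2,3$. Use $T$ to arrange $A_1=A_2+A_3$, and write the relation among the $B_j$ as $w_1B_1=w_2B_2+w_3B_3$. The rows then define a point of $\cS$. Modulo $T$, the pairs over this point are
\[
A_j=(sa_{1j},\,a_{2j},\,ta_{3j},\,a_{4j}),\qquad w_jB_j=(c_{1j}/s,\,c_{2j},\,c_{3j}/t,\,c_{4j}),
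\]
and they depend only on $s:t$. So this fiber of $\cN$ is birational to a $\pr^1$-bundle $W$ over $\cS$. Put
\[
\epsilon_j=sa_{1j}a_{2j}-ta_{3j}a_{4j},\qquad\phi_j=tc_{1j}c_{2j}-sc_{3j}c_{4j}.
\]
By \eqref{eq:slice}, the map $W\dashrightarrow Y$, which has degree $\delta$, is given by
\begin{equation}\label{eq:P0}
p_{i0}=\frac{w_1}{w_2w_3\,\epsilon_1\phi_1}\,(\epsilon_3a_{i2}+\epsilon_2a_{i3})(\phi_3c_{i2}+\phi_2c_{i3}).
\end{equation}
We also use the rational functions
\[
\xi_j=\frac{sa_{1j}a_{2j}}{ta_{3j}a_{4j}},\qquad\eta_j=\frac{tc_{1j}c_{2j}}{sc_{3j}c_{4j}}=\frac{r_j}{\xi_j},\qquad\theta=\frac{\xi_3}{\xi_2}.
\]

Call a point of $\cS$ \emph{interior} if $w_1w_2w_3\ne0$. As the $P_j$ vary, the interior points form a variety of dimension $14$ with free coordinates $w$, $P_2$, $x_i=a_{i3}/a_{i2}$ and $y_i=c_{i3}/c_{i2}$. Our surface is a general fiber of this family. Therefore:
\begin{itemize}
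\item[(G)] A locus of codimension three in these coordinates misses $\cS$. A locus of codimension two meets $\cS$ in a finite set, and a smooth hypersurface meets it in a smooth curve.
\end{itemize}

Let $H$ be the pullback to $\cS$ of the class of a line in the $w$-plane.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item The surface $\cS$ is smooth and irreducible. The divisor $w_j=0$ is the sum of sixteen curves $E_{j,I}$, for $I\subseteq\{1,2,3,4\}$, where $a_{ij}=0$ for $i\in I$ and $c_{ij}=0$ for $i\notin I$. Among these $48$ curves, $E_{j,I}$ meets exactly the four $E_{j,I'}$ with $I'$ differing from $I$ in one element, and the two $E_{k,I^c}$ with $k\ne j$. It meets each once, transversally. We have $H\cdot E_{j,I}=1$ and $E_{j,I}^2=-3$.
\item Put $E_j=E_{j,\{1,2,3,4\}}$. The brackets $[ik]=a_{i2}a_{k3}-a_{i3}a_{k2}$ generate the ideal of $E_1+E_2+E_3$.
\item The function $\theta$ is a morphism $\cS\to\pr^1$. Its fiber over $1$ is $E_1+C$, where $C$ is reduced and contains none of the $48$ curves. Moreover
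\[
C\cdot(2H-E_1-E_2-E_3)=15.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Lambda\times\Lambda\to\pr^2$, $(a,c)\mapsto a\star c$, is multiplication of binary linear forms. It is a double cover, branched along a conic tangent to the coordinate lines, and it splits over each of these lines. So $\cS$ is the fiber product of four double covers of the $w$-plane, branched along general torus translates of this conic. These conics cross normally and have distinct points of tangency. This gives the smoothness, the irreducibility and the curves $E_{j,I}$.

Over the point where the $i$th conic touches $w_j=0$, the functions $a_{ij},c_{ij}$ are local coordinates. The intersections for $k\ne j$ follow because a point of $\Lambda$ has at most one zero coordinate. Finally $1=H\cdot E_{j,I}=E_{j,I}^2+4$.

(2) Suppose that all $a_i$ coincide at a point. If none of their coordinates vanished, the equations $c_{i1}=c_{i2}+c_{i3}$ would give a linear relation among $P_1,P_2,P_3$. So the point lies on some $E_j$. Normalize $a_{ik}=1$ for one $k\ne j$. Up to sign, the brackets are then the differences of the functions $a_{ij}=w_jp_{ij}/c_{ij}$.

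If some $c_{ij}$ vanishes at the point, then $a_{ij}$ is a local equation of $E_j$, and the other three functions are multiples of $a_{ij}c_{ij}$. Otherwise $w_j$ is a local equation. In that case the values $p_{ij}/c_{ij}$ are not all equal, since $(c_{ij})_i$ is a linear combination of the two columns other than $P_j$. In both cases the differences generate the ideal of $E_j$.

(3) Put $d(I)=|I\cap\{1,2\}|-|I\cap\{3,4\}|$. Then $\theta=x_1x_2/(x_3x_4)$ has divisor $\sum_Id(I)(E_{3,I}-E_{2,I})$. By (1), its zeros and poles are disjoint, so $\theta$ is a morphism. From the zero divisor we read off that a fiber $\Theta$ has
\[
\Theta\cdot H=12,\qquad\Theta\cdot E_2=\Theta\cdot E_3=2,\qquad\Theta\cdot E_1=0.
\]
Each $E_{2,I}$ and $E_{3,I}$ contains a zero or a pole of $\theta$. On $E_{1,I}$ we have $x_i=-1$ for $i\in I$, and $x_i=-w_3p_{i3}/(w_2p_{i2})$ otherwise. So $E_1$ is the only one of the $48$ curves on which $\theta=1$. It has multiplicity one in the fiber, since it meets $E_{1,\{1,2,3\}}$, where $\theta$ has degree one. The rest $C$ of the fiber is reduced by (G). Now $C\cdot H=11$, $C\cdot E_1=3$ and $C\cdot E_2=C\cdot E_3=2$, which gives $22-7=15$.
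\end{proof}

\subsection{Locating the divisors over the origin}
Take a smooth projective model of $W$ on which \eqref{eq:P0} extends to a morphism to the blow-up of $\pr^4$ at the origin. The multiplicity of $Y$ is the degree of its projectivized tangent cone \cite[\S4.3]{Ful}. By the projection formula,
\begin{equation}\label{eq:sum}
\delta\,m_-=\sum_D\ord_D(P_0)\,\deg(D).
\end{equation}
Here $D$ runs over the prime divisors with $\ord_D(P_0):=\min_i\ord_D(p_{i0})>0$, and $\deg(D)$ is the self-intersection of the hyperplane class pulled back by $[P_0]\colon D\to\pr^3$. We say that $D$ \emph{contributes} if this map has two-dimensional image.

Fix any prime divisor $D$ on the model. Write $|g|=2^{-\ord_Dg}$, call $g$ a \emph{unit} if $|g|=1$, and write $g\equiv g'$ if $|g-g'|<1$. The image of $D$ in $\cS$, or in a model of $W$, is its \emph{center} there. Choose representatives so that each of the vectors $w$, $a_i$, $c_i$ and $(s,t)$ has maximum norm $1$. Each $a_i$ and each $c_i$ has at most one coordinate that is not a unit. If $w_j$ is a unit, so are all $a_{ij}$ and $c_{ij}$.

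The first lemma says that the norm of $P_0$ can be computed term by term.

\begin{lemma}\label{lem:cancel}
Let $\{j,k,l\}=\{1,2,3\}$ and $|w_l|=1$. Write the last two factors of \eqref{eq:P0} as $\lambda a_{ij}+\lambda'a_{ik}$ and $\kappa c_{ij}+\kappa'c_{ik}$, with coefficients independent of $i$. Then
\[
\max_i|(\lambda a_{ij}+\lambda'a_{ik})(\kappa c_{ij}+\kappa'c_{ik})|
=\max_i\bigl(\max(|\lambda a_{ij}|,|\lambda'a_{ik}|)\cdot\max(|\kappa c_{ij}|,|\kappa'c_{ik}|)\bigr).
\]
\end{lemma}

\begin{proof}
The $i$th product is $\lambda\kappa w_jp_{ij}(1+U_i)(1+V_i)$, where $U_i=\lambda'a_{ik}/(\lambda a_{ij})$ and $V_i=\kappa'c_{ik}/(\kappa c_{ij})$. The number $|U_iV_i|$ does not depend on $i$. After exchanging $j$ and $k$, we may assume it is at most $1$. If some $|U_i|$ or $|V_i|$ exceeds $1$, there is no cancellation in the row where the largest one occurs. So the claim can fail only if for every $i$ we have $U_i\equiv-1$ or $V_i\equiv-1$.

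Suppose that $U_i\equiv U_{i'}\equiv-1$. Since $a_{il}$ and $a_{i'l}$ are units, we can scale so that $a_{in}/a_{i'n}\equiv1$ for $n=1,2,3$. The vector $(-w_1/a_{i1},\,w_2/a_{i2},\,w_3/a_{i3})$ has norm $1$ and annihilates the $i$th row of $(P_1,P_2,P_3)$. Its reduction thus annihilates the rows $i$ and $i'$. This cannot happen for three rows, and the same holds for the $V_i$. So $U_i\equiv U_{i'}\equiv-1$ and $V_h\equiv V_{h'}\equiv-1$ for complementary pairs of rows.

Let $u$ and $u'$ be the constant vectors annihilating these two pairs. The reduction of $w$ lies on the lines $\sum w_n/u_n=0$ and $\sum w_n/u'_n=0$, which are general. Hence the center of $D$ in $\cS$ is an interior point with $x_i=x_{i'}$ and $y_h=y_{h'}$. In addition, $\epsilon_3+\epsilon_2x_i\equiv0$ and $\phi_3+\phi_2y_h\equiv0$. Eliminating $s:t$, we find that this point satisfies
\[
r_2\,(x_1x_2+x_i)(y_1y_2+y_h)=(x_3x_4+x_i)(y_3y_4+y_h).
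\]
These three conditions define a locus of codimension three, which contradicts (G).
\end{proof}

We now single out two types of divisors:
\[
\text{(I)}\quad\xi_2\equiv\xi_3\equiv1,\qquad\qquad
\text{(II)}\quad|a_{11}|,\ |a_{21}|,\ |c_{31}|,\ |c_{41}|<|t|.
\]
Let (I$'$) and (II$'$) be their images under the \emph{exchange} $a\leftrightarrow c$, $s\leftrightarrow t$, which swaps $A$ and $B$.

\begin{lemma}\label{lem:locate}
If $\ord_D(P_0)>0$, then one of \textup{(I), (I$'$), (II), (II$'$)} holds.
\end{lemma}

\begin{proof}
The statement is invariant under the exchange, under swapping the columns $2$ and $3$, and under row permutations preserving $12|34$. A permutation that swaps the two pairs also swaps $s$ and $t$. Put $e_j=|(\xi_j-1)(\eta_j-1)|$. We use three facts.
\begin{itemize}
\item[(a)] We have $|\epsilon_j|=\max(|sa_{1j}a_{2j}|,|ta_{3j}a_{4j}|)$ unless $\xi_j\equiv1$, and likewise for $\phi_j$ and $\eta_j$. As $r_j\ne1$, we cannot have $\xi_j\equiv\eta_j\equiv1$.
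\item[(b)] We have $|\epsilon_j\phi_j|=|stw_j^2|\,e_j$ and $e_j\le\max(|\xi_j|,|\xi_j|^{-1})$, with equality unless $\xi_j\equiv1$ or $\eta_j\equiv1$.
\item[(c)] Suppose that all $a_{i1},a_{i3}$ are units, that $|\epsilon_3|<|\epsilon_1|$, and that $|\epsilon_2|<|a_{i2}\epsilon_1|$ for all $i$. Then (I) holds.
\end{itemize}
Only (c) needs proof. Its hypotheses give $\xi_3\equiv1$ and $|s|=|t|=1$. If $\xi_2\not\equiv1$, then $|a_{i2}a_{\bar\imath2}|\le|\epsilon_2|<|a_{\bar\imath2}\epsilon_1|$ for all $i$. So $|\epsilon_1-\epsilon_3|\le\max_i|a_{i2}|<|\epsilon_1|$, a contradiction.

\medskip\noindent
\emph{Case 1: $|w_1|=1$.} By Lemma~\ref{lem:cancel} with $l=1$,
\begin{equation}\label{eq:case1}
|\epsilon_j\phi_k|<|a_{ij}c_{ik}\,\epsilon_1\phi_1|\qquad\text{for all $i$ and all }j,k\in\{2,3\}.
\end{equation}
Taking $j=k$ gives $|w_j|\,e_j<e_1$.

Suppose first that $w_2$ or $w_3$ is a unit, say $w_3$. Then $|\xi_3|=|\xi_1|$ and $e_3<e_1$. By (b) and the exchange, we may assume $\xi_3\equiv1$. Then $|\phi_3|=1\ge|\phi_1|$, so \eqref{eq:case1} with $k=3$ gives the hypotheses of (c).

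Otherwise the center is a point $E_{2,I}\cap E_{3,I^c}$, and
\[
|\xi_2|=|\xi_1|\,|w_2|^{d(I)},\qquad|\xi_3|=|\xi_1|\,|w_3|^{-d(I)}.
\]
If $d(I)\ne0$, then (b) gives $|w_j|e_j\ge e_1$ for $j=2$ or $j=3$, which is impossible. Up to symmetry, two sets $I$ remain.
\begin{itemize}
\item $I=\{1,3\}$. By \eqref{eq:case1}, both $|\epsilon_2\phi_3|$ and $|\epsilon_3\phi_2|$ are less than $|w_2w_3|$. By (a), one of $\xi_2,\eta_3$ and one of $\xi_3,\eta_2$ is $\equiv1$. So (I) or (I$'$) holds.
\item $I=\{1,2,3,4\}$. Here $|\epsilon_3\phi_2|<|\epsilon_1\phi_1|$, and by symmetry we may assume $|\epsilon_3|<|\epsilon_1|$. Then $\xi_1\equiv\xi_3\equiv1$ and $\eta_2\equiv\eta_1\equiv r_1$, so $|\phi_2|=1$. Now \eqref{eq:case1} gives $|\epsilon_2|<|w_2\epsilon_1|$, and (c) applies.
\end{itemize}

\medskip\noindent
\emph{Case 2: $|w_1|<1$.} We may assume that $|w_3|=1$ and that (I) and (I$'$) fail. Put $\epsilon^*=\epsilon_3-\epsilon_2$, $\phi^*=\phi_3-\phi_2$, $\mu_i=|a_{i1}|$ and $\nu_i=|c_{i1}|$, so that $\mu_i\nu_i=|w_1|$. Lemma~\ref{lem:cancel} with $l=3$ gives
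\begin{equation}\label{eq:case2}
N_iN_i'<\Omega:=|w_2\epsilon_1\phi_1/w_1|\qquad\text{for all }i,
\end{equation}
where $N_i=\max(|\epsilon_2a_{i1}|,|\epsilon^*a_{i2}|)$ and $N_i'=\max(|\phi_2c_{i1}|,|\phi^*c_{i2}|)$. We have
\[
\phi^*=t(c_{11}c_{23}+c_{21}c_{13}-c_{11}c_{21})-s(c_{31}c_{43}+c_{41}c_{33}-c_{31}c_{41}),
\]
and hence:
\begin{itemize}
\item[(d)] If $\nu_2<\nu_1$ and $|s|\nu_3,\,|s|\nu_4<|t|\nu_1$, then $|\phi^*|=|t|\nu_1$.
\end{itemize}

Suppose first that $|w_2|=1$. Since (I) and (I$'$) fail, $\max(|\epsilon_2|,|\epsilon^*|)=\max(|\phi_2|,|\phi^*|)=1$. So $N_i\ge\mu_i$ and $N_i'\ge\nu_i$, and therefore $|w_1|<\Omega$. By (b) this forces $e_1>1$, and by symmetry we may assume $|\xi_1|<1$. Then
\[
\Omega=|t|^2\mu_3\mu_4\nu_1\nu_2/|w_1|=|t|^2\mu_3\mu_4\nu_1/\mu_2 .
\]
If $\mu_2\ge|t|$, then $|w_1|<\Omega\le|t|\mu_3\mu_4\nu_1$. This gives the hypotheses of (d), so $N_3N_3'\ge\mu_3|t|\nu_1\ge\Omega$, contradicting \eqref{eq:case2}. Hence $\mu_2<|t|$. The symmetries that preserve $|\xi_1|<1$ give the same bound for $\mu_1,\nu_3,\nu_4$, so (II) holds.

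Otherwise the center is a point $E_{1,I}\cap E_{2,I^c}$, and
\begin{align*}
N_i&=\max(|w_1\epsilon_2|,|\epsilon^*|),& N_i'&=\max(|\phi_2|,|w_2\phi^*|)&&(i\in I),\\
N_i&=\max(|\epsilon_2|,|w_2\epsilon^*|),& N_i'&=\max(|w_1\phi_2|,|\phi^*|)&&(i\notin I).
\end{align*}
Up to symmetry there are four sets $I$. The first three lead to contradictions.
\begin{itemize}
\item $I=\{1,2,3,4\}$. Here $\Omega\le|w_1w_2\phi_1|$, and $N_i\ge|w_1|$ because (I) fails. So $|\phi_2|<|w_2\phi_1|$ and $|\phi_3|<|\phi_1|$. The exchanged form of (c) gives (I$'$).
\item $I=\{1\}$. Put $M=\max(|sw_1|,|t|)\le1$, so that $\Omega\le|w_2|M^2$. We have $|\epsilon_2|=|w_2|$ if $|s|=1$, and $|\epsilon^*|=1$ otherwise. So $N_2\ge|w_2|$. We have $|\phi^*|=|t|$ if $|t|>|sw_1|$, by (d), and $|\phi_2|=1$ otherwise. So $N_2'\ge M$, and $N_2N_2'\ge\Omega$.
\item $I=\{1,3\}$. Here $\Omega\le|w_1w_2|$. By (a) and symmetry we may assume $\xi_3\not\equiv1$, so $N_1=|\epsilon^*|=1$. Since (I$'$) fails, $N_1'=|w_2|$. So $N_1N_1'>\Omega$.
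\item $I=\{1,2\}$. If $|t|\le|w_1|$, then $\Omega\le|w_1w_2|$ and $|\epsilon_2|=|\phi_2|=1$, so $N_1N_1'>\Omega$. Hence $|w_1|<|t|$, which is (II).\qedhere
\end{itemize}
\end{proof}

\subsection{Computing the tangent cone}
The contributing divisors turn out to be families of lines in $\pr^3$. For such a family, $\deg(D)$ is the number of its lines that meet a general line. This is the degree of the base curve under the Pl\"ucker map.

\begin{lemma}\label{lem:typeI}
The divisors of type \textup{(I)} contribute $15$ to \eqref{eq:sum}.
\end{lemma}

\begin{proof}
For $i=3,4$ put
\[
\alpha_i=(\xi_2-1)a_{i2}+(\xi_3-1)a_{i3},\qquad\beta_i=(\eta_2-1)c_{i2}+(\eta_3-1)c_{i3}.
\]
For $i=1,2$ use the same formulas with $\xi_j-1$ and $\eta_j-1$ divided by $\xi_j$ and $\eta_j$. Then \eqref{eq:P0} becomes
\begin{equation}\label{eq:P0bis}
p_{\bar\imath0}=\frac{p_{\bar\imath2}\,p_{\bar\imath3}}{p_{31}p_{41}}\cdot\frac{\alpha_i\beta_i}{w_1(\xi_1-1)(\eta_1-1)}.
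\end{equation}
Let $D$ be of type (I). Then $\theta\equiv1$, so its center in $\cS$ lies in $E_1\cup C$.

Suppose that the center is not contained in $C$. Then $\theta-1$ is a local equation of $E_1$, so $|\theta-1|=\mu:=\max_i|a_{i1}|$. For $i=3,4$, the element $\alpha_i=(\xi_2-\xi_3)a_{i2}+(\xi_3-1)a_{i1}$ has absolute value $\mu$. Up to a unit, $\beta_i$ reduces to $(r_3-1)w_3p_{i3}-(r_2-1)w_2p_{i2}$, so $\beta_3$ or $\beta_4$ is a unit. At least three of the $|a_{i1}|$ equal $|w_1|$, so $e_1\le\mu/|w_1|$. By \eqref{eq:P0bis}, $\ord_D(P_0)\le0$. We may therefore assume that the center lies in $C$.

Pass to the birational model $\cS\times\pr^1$ with fiber coordinate $\xi_2$. The center of $D$ lies in the curve $C\times\{1\}$. Write
\[
(\alpha_i\beta_i)_i=(\xi_2-1)\mathbf v_2+(\xi_3-1)\mathbf v_3,\qquad
\mathbf v_j=(a_{1j}\beta_1/\xi_j,\ a_{2j}\beta_2/\xi_j,\ a_{3j}\beta_3,\ a_{4j}\beta_4).
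\]
The vectors $\mathbf v_j$ are regular near this curve. Their wedge product vanishes over $E_1+E_2+E_3$; over $E_1$ this is because $\mathbf v_2=-\mathbf v_3$. On $C\times\{1\}$ its coordinates are $[ik]\beta_i\beta_k$, which are sections of $\cO(2H)$.

We claim that these coordinates have no common zero on $C$ after division by an equation of $E_1+E_2+E_3$. By (G), two of the $a_i$ or two of the $c_i$ coincide at only finitely many points of $C$. Scaling a row of $p$ leaves $\cS$ and $C$ unchanged and multiplies all $r_j$ by an arbitrary common constant. Since $\eta_j=r_j$ on our curve for $j=2,3$, and $r_2\ne r_3$, generality ensures that no $\beta_i$ vanishes at these finitely many points. There the claim follows from Lemma~\ref{lem:S}(2). At every other point, all brackets are nonzero, and at most one of $\beta_1,\beta_2$ and at most one of $\beta_3,\beta_4$ vanishes. This proves the claim.

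So the line $\langle\mathbf v_2,\mathbf v_3\rangle$ varies regularly near $C\times\{1\}$. Up to the fixed change of coordinates in \eqref{eq:P0bis}, it contains $[P_0]$. Hence $D$ can contribute only if its center is a whole component of $C\times\{1\}$.

At the generic point of such a component, the denominator in \eqref{eq:P0bis} is a unit by (G). The vectors $\mathbf v_2,\mathbf v_3$ are independent there, and $\xi_2-1,\xi_3-1$ generate the maximal ideal because $C$ is reduced. So the only divisor that can contribute is the exceptional divisor of the blow-up of the component. It has $\ord_D(P_0)=1$, and its fibers map isomorphically to the lines $\langle\mathbf v_2,\mathbf v_3\rangle$. The sum over all components is the Pl\"ucker degree $C\cdot(2H-E_1-E_2-E_3)=15$.
\end{proof}

\begin{lemma}\label{lem:typeII}
The divisors of type \textup{(II)} that are not of type \textup{(I)} or \textup{(I$'$)} contribute $2$ to \eqref{eq:sum}.
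\end{lemma}

\begin{proof}
The center of such a divisor lies on $F=E_{1,\{1,2\}}$, a line with coordinates $w_2:w_3$. Normalize $a_{13}=a_{23}=c_{33}=c_{43}=1$, so that $a_{12}\equiv a_{22}\equiv c_{32}\equiv c_{42}\equiv-1$. Use the fiber coordinate $(s':t')=(s:tw_2w_3)$, scaled to have norm $1$. Put
\[
\ell_i=w_3p_{i3}-w_2p_{i2},\qquad G_i=s'\ell_i+t'p_{i2}p_{i3}\,\ell_{\bar\imath},\qquad
\Delta_{ik}=w_3^2p_{i3}p_{k3}-w_2^2p_{i2}p_{k2}.
\]
By (II), we have
\[
(\epsilon_3a_{i2}+\epsilon_2a_{i3})/t\equiv\Delta_{34}\quad(i=1,2),\qquad
(\phi_3c_{i2}+\phi_2c_{i3})/t\equiv-\Delta_{12}\quad(i=3,4).
\]
The other four factors in \eqref{eq:P0}, divided by $s/s'$, reduce to $-G_1,-G_2,G_3,G_4$. So $P_0$ is proportional to a vector with reduction
\begin{equation}\label{eq:ruled}
(\Delta_{34}G_1,\ \Delta_{34}G_2,\ \Delta_{12}G_3,\ \Delta_{12}G_4).
\end{equation}
The determinant of $G_3,G_4$, as linear forms in $s',t'$, is
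\[
p_{42}p_{43}\ell_3^2-p_{32}p_{33}\ell_4^2=(p_{42}p_{33}-p_{32}p_{43})\,\Delta_{34}.
\]
Likewise the determinant of $G_1,G_2$ is a nonzero multiple of $\Delta_{12}$. The forms $\Delta_{12}$ and $\Delta_{34}$ are coprime, since $r_2\ne r_3$.

Up to symmetry, it follows that \eqref{eq:ruled} can vanish on the center only if $\Delta_{34}\equiv G_3\equiv G_4\equiv0$. In that case $w_2,w_3$ are units and $\epsilon_2\equiv\epsilon_3$, so $\epsilon_3\ell_3\equiv\epsilon_3\ell_4\equiv0$. As $\ell_3,\ell_4$ have no common zero, this gives (I), which we excluded.

So the image of $D$ in $\pr^3$ is the image under \eqref{eq:ruled} of its center in $F\times\pr^1$. The only divisor that can contribute is therefore $F\times\pr^1$ itself. Along it $\epsilon_1\phi_1$ is a unit, and $\ord_D(P_0)=\ord_D(w_1)=1$. The Pl\"ucker coordinates of the lines \eqref{eq:ruled} are $\Delta_{12}\Delta_{34}$ times quadratic forms in $w_2,w_3$. Two of these forms are nonzero multiples of $\Delta_{34}$ and $\Delta_{12}$, so they have no common zero. Hence $\deg(D)=2$.
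\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
By Lemma~\ref{lem:locate}, every term of \eqref{eq:sum} is of one of the four types. Lemmas~\ref{lem:typeI} and~\ref{lem:typeII} and their images under the exchange account for all of them, and the divisors found there are distinct. Hence $\delta\,m_-=2(15+2)=34$.
\end{proof}

\end{document}
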